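\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Fekete configurations for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the asymptotic theory of Fekete points from powers of a line bundle to symmetric powers of an ample vector bundle, and more generally to direct images of powers of an ample line bundle under a submersion. We compute the asymptotics of the Vandermonde determinants in terms of an energy functional and prove that their maximizers equidistribute whenever the minimal energy is finite. Optimal sampling is possible exactly when the metric solves a fibred Monge--Amp\`ere equation. On a curve this is the Hermitian--Einstein equation. Finally, sections are determined by their values at the critical number of points exactly when a numerical semistability condition holds. No symmetry is assumed.
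\end{abstract}

\section{Introduction}
\subsection{Fekete Configurations}
Let $L$ be an ample line bundle on a projective manifold $Y$ and $\phi$ a smooth metric on $L$. We write $|s|^2_\phi=|s|^2e^{-k\phi}$ for $s\in H^0(Y,kL)$ and normalize $dd^c$ so that $dd^c\phi\in c_1(L)$. A fixed K\"ahler form provides volume forms on $Y$ and its submanifolds, and hence $L^2$-norms $\|\cdot\|_\phi$. An orthonormal basis $s_1,\ldots,s_N$ of $H^0(Y,kL)$ defines the Vandermonde determinant $\Delta=\det(s_i(y_l))$ on $Y^N$. A sequence $Q_k\in Y^N$ is \emph{asymptotically Fekete} if
$$\log|\Delta(Q_k)|^2_\phi=\log\max_{Y^N}|\Delta|^2_\phi+o(kN).$$
Berman, Boucksom and Witt Nystr\"om \cite{BB,BBWN} computed the growth of this maximum and proved that such sequences equidistribute. The limit is the equilibrium measure $\mu_{(L,\phi)}$, the normalized Monge--Amp\`ere measure of the largest plurisubharmonic (psh) metric $\cP\phi$ below $\phi$.

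Hultgren \cite{H} asked when one sequence can be asymptotically Fekete for several Hermitian line bundles $(L_j,\phi_j)$ of equal volume. He conjectured that this happens exactly when their equilibrium measures agree, and proved it for toric data under a regularity assumption. The product of Vandermonde determinants which he studies is the determinant of the evaluation map of the split bundle $\bigoplus_j kL_j$. The subject of this paper is bundles which do not split, and whose rank grows with $k$.

\subsection{Fekete Configurations for Vector Bundles}
Let $p:Y\to X$ be a holomorphic submersion onto a connected projective manifold of dimension $n\geq1$, with fibres $Y_x$ of dimension $d\geq 0$. We allow $Y$ to be disconnected. We assume that $dd^c\phi$ is positive along the fibres, and make no assumption in the other directions. For large $k$ the spaces $E_{k,x}=H^0(Y_x,kL)$ form a Hermitian vector bundle $E_k$ of rank $r=r_k$, and $H^0(X,E_k)=H^0(Y,kL)$. Two cases should be kept in mind.
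\begin{itemize}
\item $Y=\bbP(E)$ and $L=\mathcal O(1)$ for an ample vector bundle $E$, with $\phi$ induced by any Hermitian metric on $E$. Then $E_k=\Sym^kE$.
\item $Y$ is a disjoint union of copies of $X$ carrying $(L_j,\phi_j)$. Then $E_k=\bigoplus_j kL_j$, as in \cite{H}.
\end{itemize}
For $P=(x_1,\ldots,x_M)\in X^M$, let $\delta(P)=\frac1M\sum\delta_{x_i}$, let
$$e_P:H^0(X,E_k)\to E_{k,x_1}\oplus\cdots\oplus E_{k,x_M}$$
be the evaluation map, and put
$$|D(P)|^2_\phi=\det(e_P^*e_P),\qquad H_k(P)=-\frac1{kN}\log|D(P)|^2_\phi .$$
When $Mr=N$ this is the squared norm of a block Vandermonde determinant. It vanishes if $Mr<N$, and it does not decrease when points are added. We call a sequence $P_k\in X^{M_k}$ \emph{critical} if $M_kr/N\to1$. Thus $M_k\sim\tau k^n$, where
$$\tau=\frac{L^{n+d}/(n+d)!}{(L^d\cdot Y_x)/d!}.$$
Some slack in $M_k$ is natural. The ratio $N/r$ need not be an integer, and even when it is, the determinant of a semistable bundle can vanish identically \cite{Ra}.

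\begin{question}\label{qu}
Is there a critical sequence $P_k$ such that the fibres over $P_k$ contain an asymptotically Fekete sequence of $(L,\phi)$?
\end{question}

Equivalently (see Section~\ref{sec:prelim}), is there a critical sequence with $H_k(P_k)\to0$? For a metric $\psi$ on $L$ and a probability measure $\mu$ on $X$, put
$$\MA(\psi)=\frac{(dd^c\psi)^{n+d}}{L^{n+d}},\quad \MA_x(\psi)=\frac{(dd^c\psi|_{Y_x})^d}{L^d\cdot Y_x},\quad \MA_\mu(\psi)=\int_X\MA_x(\psi)\,d\mu(x).$$

\begin{theorem}\label{thm:iff}
The answer to Question~\ref{qu} is yes if and only if $\mu_{(L,\phi)}=\MA_\mu(\phi)$ for some probability measure $\mu$ on $X$.
\end{theorem}

If $\phi$ has positive curvature, the condition is that $\psi=\phi$ solves, for some $\mu$, the fibred Monge--Amp\`ere equation $\MA(\psi)=\MA_\mu(\psi)$, that is,
\begin{equation}\label{eq:fibred}
\frac{(dd^c\psi)^{n+d}}{(n+d)!}=\tau\,p^*\mu\wedge\frac{(dd^c\psi)^d}{d!}.
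\end{equation}
For a Griffiths positive Hermitian bundle $E$ with curvature $\Theta$, it says that the volume form $\langle\Theta v,v\rangle^n$ is the same for all unit vectors $v$ in a fibre. On a curve, therefore, \emph{the symmetric powers of a positively curved Hermitian bundle can be sampled optimally if and only if the metric is Hermitian--Einstein}. In the split case the condition is that all the $\mu_{(L_j,\phi_j)}$ agree. This is Hultgren's condition, although we use $o(N)$ more points than his conjecture allows.

\subsection{Energy and Equidistribution}
Theorem~\ref{thm:iff} comes from a formula for the asymptotics of $H_k$, which is our main result. We call a metric \emph{semi-positive} if it is continuous and psh, and \emph{positive} if it is smooth with positive curvature. Let $\cE$ and $\cE_x$ be the Monge--Amp\`ere energies on $Y$ and $Y_x$, that is, the primitives of $\MA$ and $\MA_x$. We normalize them by $\cE(\cP\phi)=0$ and $\cE_x(\phi)=0$. Put $\cE_\mu=\int\cE_x\,d\mu(x)$ and
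$$I(\mu)=\sup_{\psi\text{ semi-positive}}\big(\cE(\psi)-\cE_\mu(\psi)\big).$$
The functional $I$ is convex and lower semi-continuous. Taking $\psi=\cP\phi$ shows that it has values in $[0,+\infty]$.

\begin{theorem}\label{thm:main}
Let $\mu$ be any probability measure on $X$.
\begin{itemize}
\item If $P_k$ is critical and $\delta(P_k)\to\mu$ along a subsequence, then $\liminf H_k(P_k)\geq I(\mu)$ along that subsequence.
\item There is a critical sequence with $\delta(P_k)\to\mu$ and $H_k(P_k)\to I(\mu)$.
\end{itemize}
\end{theorem}

Let $F=\min I$. It plays the part of the coupled equilibrium energy in \cite{H}, and $e^{-F}$ is a transfinite diameter for $E_k$.

\begin{theorem}\label{thm:equi}
There are integers $M_k^0\sim N/r$ such that, whenever $M_k\geq M_k^0$ and $M_k\sim N/r$,
$$\lim_{k\to\infty}\frac1{kN}\log\max_{X^{M_k}}|D|^2_\phi=-F .$$
If $F<\infty$, then $I$ has a unique minimizer $\mu_{eq}$, and $\delta(P_k)\to\mu_{eq}$ for every critical sequence with $H_k(P_k)\to F$. In particular, the maximizers of $|D|_\phi^2$ on $X^{M_k}$ equidistribute to $\mu_{eq}$.
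\end{theorem}

Changing $\phi$ changes $I$ by a bounded amount. Hence, by Theorem~\ref{thm:iff}, $F$ is finite for every $\phi$ as soon as \eqref{eq:fibred} has a positive solution for some $\mu$. This covers polystable ample bundles on curves \cite{NS}. It also covers all fibrations of one flag variety over another, for instance the one giving $E_k=\Sym^kT\bbP^n$, since invariant metrics solve \eqref{eq:fibred}.

\subsection{Stability}
Unlike for line bundles, $D$ can vanish along every critical sequence. For an irreducible subvariety $W\subset Y$ of dimension $w$ with $p(W)=X$, let
$$\tau(W)=\frac{(L^w\cdot W)/w!}{(L^{w-n}\cdot W\cdot Y_x)/(w-n)!}.$$
Given $\mu$, we call a positive metric $\psi$ a \emph{$t$-subsolution} if $\MA(\psi)\geq t\MA_\mu(\psi)$. Such a metric solves \eqref{eq:fibred} up to an error of total variation at most $2(1-t)$.

\begin{theorem}\label{thm:stab}
Assume that $Y$ is connected and $d\geq1$. The following are equivalent:
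\begin{itemize}
\item There is a critical sequence with $e_{P_k}$ injective for all large $k$.
\item For some (equivalently, every) volume form $\mu$ of mass one, $t$-subsolutions exist for all $t<1$.
\item $\tau(W)\geq\tau$ for every irreducible $W\subset Y$ with $p(W)=X$.
\end{itemize}
\end{theorem}

\subsection{Organisation of the paper}
In Section~\ref{sec:asy} we prove the first bullet of Theorem~\ref{thm:main}, which is the easy half. We then reduce Theorems~\ref{thm:iff}--\ref{thm:equi} to a statement about independent random points, Proposition~\ref{prop:random}. This is proved in Section~\ref{sec:random}. The difficulty is that \eqref{eq:fibred} is degenerate, and we know neither existence nor regularity of its solutions. We therefore never solve it. Instead we add the points in batches, and use a different smooth subsolution for each batch. The evaluation map becomes block triangular, and the contributions of the blocks add up to at most $I(\mu)$. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}.

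\begin{remark}
For $Y=X$, $I$ is the weighted pluricomplex energy, and Theorems~\ref{thm:main} and~\ref{thm:equi} are contained in \cite{BB,BBWN,Be17}. Over a curve, \eqref{eq:fibred} is a Wess--Zumino--Witten equation and Theorem~\ref{thm:stab} is close to known results; see \cite{Mi} for $\bbP(E)$ and Finski \cite{Fi} for general fibrations. In Theorem~\ref{thm:stab}, the step from the third bullet to the second is an application of a theorem of Fang and Ma \cite{FM}, which builds on \cite{Ch,DP}.

The proofs borrow several ideas. The rescaling in Lemma~\ref{lem:indep} is Berman's \cite{Be04}. Lemma~\ref{lem:fock} combines mass transport with the insertion of a point, in the spirit of \cite{Gh}. Formulas like \eqref{eq:contact} appear in \cite{DL}. The gluing in Lemma~\ref{lem:sub} is that of \cite{BK}, which was adapted to cone conditions in \cite{Ch}.
\end{remark}

\begin{remark}
Two things are left open. We give no rate for the surplus $M_k^0-N/r$. Also, $F<\infty$ implies the conditions of Theorem~\ref{thm:stab}, but we do not know if the converse holds.
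\end{remark}

\section{Asymptotics of the determinants}\label{sec:asy}
\subsection{Preliminaries}\label{sec:prelim}
The energies are increasing and concave, and they commute with adding constants. We use the following known facts. The first two also hold on each fibre, where the envelope is denoted $\cP_x$.
\begin{enumerate}
\item[(F1)] If $\psi$ is continuous, then $\cP\psi$ is continuous and $\MA(\cP\psi)$ is carried by $\{\cP\psi=\psi\}$. The functional $\cE\circ\cP$ is concave and Gateaux differentiable, with differential $\MA(\cP\psi)$ \cite{BB}.
\item[(F2)] If $q$ is smooth and $\psi\leq q$ is semi-positive, then $\MA(\psi)=\MA(q)$ on $\{\psi=q\}$ \cite{DT}.
\item[(F3)] Semi-positive metrics are uniform limits of positive ones (Richberg's theorem).
\item[(F4)] If semi-positive metrics $\psi_j$ decrease to $u$ and $\cE(\psi_j)$ is bounded, then $u$ is psh with vanishing Lelong numbers \cite{GZ}. The number $\cE(u)=\lim\cE(\psi_j)$ depends only on $u$, and $\cE(u')<\cE(u)$ if $u'\leq u$ are two distinct such limits \cite{Da}.
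\item[(F5)] Let $\psi$ be positive. Let $\iota$ be the identity map of $H^0(Y,kL)$ from the $\phi$-norm to the $\psi$-norm, and let $\iota_x$ be the identity map of $E_{k,x}$ from the $\psi$-norm to the $\phi$-norm. Then
$$\frac1{kN}\log|\det\iota|^2\to-\cE(\psi),\qquad\frac1{kr}\log|\det\iota_x|^2\to\cE_x(\psi),$$
the latter uniformly in $x$.
\end{enumerate}
The first limit in (F5) is Theorem~A of \cite{BB}. The second follows by differentiating along the segment from $\phi$ to $\psi$, which is positive along the fibres, and using the leading term of the Bergman kernel expansion. That expansion is uniform in compact families \cite{MM}. If $\psi\leq\phi$, the squared singular values of $\iota_x$ lie in $[e^{-Ck},1]$.

By the singular values of $e_P$ we mean the $N$ square roots of the eigenvalues of $e_P^*e_P$. They do not decrease when points are added to $P$.

For smooth $\psi$, the mean value inequality gives $\sup|s|^2_\psi\leq Ck^{n+d}\|s\|^2_\psi$, on $Y$ and uniformly on the fibres. Let $Z$ be the disjoint union of the fibres over $P$. Then $\int_{Z^N}|\Delta|_\phi^2=N!\,|D(P)|^2_\phi$ and $\int_{Y^N}|\Delta|^2_\phi=N!$. Applying the mean value inequality in each variable gives, for $M=O(k^n)$,
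$$H_k(P)=\frac1{kN}\log\frac{\max_{Y^N}|\Delta|^2_\phi}{\max_{Z^N}|\Delta|^2_\phi}+O\Big(\frac{\log k}k\Big).$$
This justifies the reformulation of Question~\ref{qu}.

The next lemma compares the energy on $Y$ with the energy on the fibres.

\begin{lemma}\label{lem:contact}
Let $\psi$ be semi-positive and $q$ smooth. Put $g_s=\min(\psi,q+s)$ and $K_s=\{\cP g_s=q+s\}$. For all $a\in\mathbb R$ and $x\in X$,
\begin{align}
\cE(\psi)-\cE(\cP g_a)&=\int_a^\infty\MA(q)(K_s)\,ds,\label{eq:contact}\\
\cE_x(\psi)-\cE_x(\cP_x g_a)&\geq\int_a^\infty\MA_x(q)(K_s\cap Y_x)\,ds.\label{eq:contactx}
\end{align}
\end{lemma}
\begin{proof}
Let $G(s)=\cE(\cP g_s)$ and $A_s=\{q+s\leq\psi\}$. We have $g_{s'}-g_s\leq s'-s$ on $A_s$, and $g_{s'}-g_s\leq0$ elsewhere. By (F1),
$$G(s')-G(s)\leq\int(g_{s'}-g_s)\MA(\cP g_s)\leq(s'-s)\MA(\cP g_s)(A_s).$$
So $G$ is concave, with supergradient $\MA(\cP g_s)(A_s)$ at $s$. Since $K_s=A_s\cap\{\cP g_s=g_s\}$, this equals $\MA(q)(K_s)$ by (F1) and (F2). As $G(s)=\cE(\psi)$ for large $s$, we obtain \eqref{eq:contact}. The same identity holds on $Y_x$ with the contact sets of $\cP_xg_s$. These contain $K_s\cap Y_x$, because $\cP g_s\leq\cP_xg_s\leq q+s$, and $\MA_x(q)$ is non-negative on them. This gives \eqref{eq:contactx}.
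\end{proof}

\subsection{Proofs of Theorems~\ref{thm:iff}--\ref{thm:equi}}
The following proposition is proved in Section~\ref{sec:random}.

\begin{proposition}\label{prop:random}
Let $\mu$ have a continuous density and assume $I(\mu)<\infty$. Let $T>1$, and let $P_k$ consist of $\lfloor TN/r\rfloor$ independent points with law $\mu$. For every $\epsilon>0$, the probability that $H_k(P_k)\leq I(\mu)+\epsilon$ tends to one.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_k$ be critical and let $\psi\leq\phi$ be positive. We may assume $M_kr\geq N$, since otherwise $H_k=+\infty$. Factor $e_{P_k}=\iota'\circ e^\psi\circ\iota$, where $e^\psi$ is the evaluation map for the $\psi$-norms and $\iota'=\bigoplus_i\iota_{x_i}$. Then
$$|D(P_k)|_\phi=\|\Lambda^Ne_{P_k}\|\leq\|\Lambda^N\iota'\|\cdot\|e^\psi\|^N\cdot|\det\iota|.$$
The norm of $e^\psi$ grows at most polynomially in $k$, and
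$$\|\Lambda^N\iota'\|^2\leq e^{Ck(M_kr-N)}|\det\iota'|^2=e^{o(kN)}|\det\iota'|^2.$$
By (F5), $H_k(P_k)\geq\cE(\psi)-\cE_{\delta(P_k)}(\psi)-o(1)$. The function $x\mapsto\cE_x(\psi)$ is continuous, and $\cE-\cE_\mu$ is unchanged by adding constants. With (F3), this proves the first bullet.

For the second bullet we may assume $I(\mu)<\infty$. For positive $\psi$, the explicit formula for the energy gives
$$dd^c_x\,\cE_x(\psi)=\frac{p_*\big((dd^c\psi)^{d+1}-(dd^c\phi)^{d+1}\big)}{(d+1)\,L^d\cdot Y_x}\geq-\omega_X,$$
where $\omega_X$ is a K\"ahler form independent of $\psi$. Split $\mu$ into finitely many pieces compactly supported in charts, and convolve each piece with a radial mollifier of radius $\eta$. The resulting measures $\mu_\eta$ have smooth densities and converge to $\mu$. By the mean value inequality, $\cE_{\mu_\eta}(\psi)\geq\cE_\mu(\psi)-C\eta^2$ for all $\psi$. Hence $I(\mu_\eta)\leq I(\mu)+C\eta^2$.

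Apply Proposition~\ref{prop:random} and the law of large numbers to $\mu_\eta$, and let $\eta,\epsilon\to0$ and $T\to1$ slowly with $k$. This produces a critical sequence with $\delta(P_k)\to\mu$ and $\limsup H_k(P_k)\leq I(\mu)$. The first bullet completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
By compactness and the first bullet of Theorem~\ref{thm:main}, every critical sequence has $\liminf H_k(P_k)\geq F$. Moreover, if $H_k(P_k)\to F$, then every limit point of $\delta(P_k)$ minimizes $I$. Apply the second bullet to a minimizer and let $M_k^0$ be the number of points obtained. Adding points does not increase $H_k$, so the first claim follows.

It remains to prove uniqueness of the minimizer. Let $f\in C^\infty(X)$, let $\psi$ be semi-positive, and put $\psi_s=\cP(\psi+sf\circ p)$. Since $|\psi_s-\psi|\leq|s|\sup|f|$, integration by parts gives
$$\Big|\int f\circ p\,\big(\MA(\psi_s)-\MA(\psi)\big)\Big|\leq C|s|,$$
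with $C$ independent of $\psi$. Integrating in $s$ using (F1), and noting that $\cE_\mu(\psi_s)\leq\cE_\mu(\psi)+s\int f\,d\mu$, we get
$$I(\mu)\geq\cE(\psi)-\cE_\mu(\psi)+s\int f\,d\big(p_*\MA(\psi)-\mu\big)-Cs^2$$
for all real $s$. Therefore, if $I(\mu)<\infty$, every maximizing sequence $\psi_j$ in the definition of $I(\mu)$ satisfies $p_*\MA(\psi_j)\to\mu$.

If $\mu_0$ and $\mu_1$ minimize $I$, then so does their average. A maximizing sequence for the average is then maximizing for both $\mu_0$ and $\mu_1$. Hence $\mu_0=\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By Theorem~\ref{thm:main}, the answer is yes exactly when $I(\mu)=0$ for some $\mu$. Assume $I(\mu)=0$ and let $f\in C^\infty(Y)$. For small $s$, the metric $\phi+sf$ is positive along the fibres, and
$$\cE(\cP(\phi+sf))\leq\cE_\mu(\cP(\phi+sf))\leq\cE_\mu(\phi+sf).$$
The two ends agree at $s=0$. Differentiating there gives $\mu_{(L,\phi)}=\MA_\mu(\phi)$.

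Conversely, assume this identity and let $\psi$ be semi-positive. Use Lemma~\ref{lem:contact} with $q=\phi$ and $a$ so negative that $g_a=\phi+a$. The sets $K_s$ lie in $\{\cP\phi=\phi\}$, where $\MA(\phi)=\mu_{(L,\phi)}$ by (F2). Thus
$$\cE(\psi)-a=\int_a^\infty\MA_\mu(\phi)(K_s)\,ds\leq\cE_\mu(\psi)-a,$$
and $I(\mu)=0$.
\end{proof}

\section{Random configurations}\label{sec:random}
In this section $\mu$ has a continuous density, and random points are independent with law $\mu$. For $0\leq t\leq1$ let
$$S(t)=\sup\{\cE(\psi)-t\cE_\mu(\psi):\ \psi\leq\phi\text{ semi-positive}\}.$$
Since $\cE_\mu(\psi)\leq0$ when $\psi\leq\phi$, the function $S$ increases from $S(0)=0$ to $S(1)=I(\mu)$. Proposition~\ref{prop:random} rests on two lemmas, proved in Sections~\ref{sec:sub} and~\ref{sec:local}.

\begin{lemma}\label{lem:sub}
Assume $I(\mu)<\infty$, and let $0<\epsilon<t<t'\leq1$. There is a $(t-\epsilon)$-subsolution $\psi\leq\phi$ with
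$$-\cE_\mu(\psi)\leq\frac{S(t')-S(t)}{t'-t}+\epsilon .$$
\end{lemma}

\begin{lemma}\label{lem:indep}
Let $\psi$ be a $t$-subsolution, $0<t\leq1$, and let $P_k$ consist of $\lfloor tN/r\rfloor$ random points. With respect to the $\psi$-norms, the number of singular values of $e_{P_k}$ smaller than $1$ is $(1-t+o(1))N$ in probability.
\end{lemma}

We first show how they imply the proposition. The smallest singular value is controlled as follows.

\begin{lemma}\label{lem:smallest}
Assume that $t$-subsolutions exist for all $t<1$. Let $T>1$ and let $P_k$ consist of $\lfloor TN/r\rfloor$ random points. There is a constant $C_T$ such that, with probability tending to one,
$$\|e_{P_k}s\|_\phi^2\geq e^{-C_Tk}\|s\|^2_\phi\quad\text{for all }s\in H^0(Y,kL).$$
\end{lemma}
\begin{proof}
Choose $\gamma>0$ with $(1+\gamma)^n<T$ and put $l=\lfloor\gamma k\rfloor$. For large $k$, $P_k$ has more than $N_{k+l}/r_{k+l}$ points. Choose $t<1$ so close to $1$ that
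$$2(1-t)N_{k+l}<\dim H^0(Y',lL)$$
for all components $Y'$ of $Y$ and all large $k$. Let $\psi$ be a $t$-subsolution. By Lemma~\ref{lem:indep} in degree $k+l$, with probability tending to one, the evaluation map on $H^0(Y,(k+l)L)$ has fewer than $\dim H^0(Y',lL)$ singular values below $1$, for every $Y'$. Assume that this happens.

Let $s\in H^0(Y,kL)$ have $\sup|s|_\psi=1$, attained on $Y'$. By counting dimensions, there is $s'\in H^0(Y',lL)$ with $\sup|s'|_\psi=1$ and $\|e_{P_k}(ss')\|_\psi\geq\|ss'\|_\psi$. The functions $k^{-1}\log|s|_\psi^2$ and $l^{-1}\log|s'|^2_\psi$ are $dd^c\psi$-psh with supremum $0$ on $Y'$. They are therefore bounded in $L^1(Y')$ independently of $k$, $s$ and $s'$. Jensen's inequality gives
$$\|e_{P_k}s\|_\psi^2\geq\|e_{P_k}(ss')\|_\psi^2\geq\|ss'\|_\psi^2\geq e^{-Ck}.$$
Replacing $\psi$ by $\phi$ only changes the constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
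Fix an integer $J\geq3$ and $0<\eta<1/J$. For $1\leq j<J$, Lemma~\ref{lem:sub} gives a $(j/J-\eta)$-subsolution $\psi_j\leq\phi$ with
$$-\cE_\mu(\psi_j)\leq J\Big(S\Big(\frac{j+1}J\Big)-S\Big(\frac jJ\Big)\Big)+\eta .$$
Let $m_0=0$ and $m_j=\lfloor(j/J-\eta)N/r\rfloor$. The $j$'th \emph{batch} consists of the points $x_i$ of $P_k$ with $m_{j-1}<i\leq m_j$. All error terms below are in probability.

By Lemma~\ref{lem:indep}, there is a subspace of dimension $m_jr-o(N)$ on which evaluation at the first $j$ batches does not decrease the $\psi_j$-norm. Let $V_j$ consist of those sections in it which vanish at the first $j-1$ batches. Then
$$\dim V_j\geq(m_j-m_{j-1})r-o(N).$$
Let $\Xi_j$ be the exterior product of a $\psi_j$-orthonormal basis of $V_j$. Since $\psi_j\leq\phi$, we have $\|\Xi_j\|_\phi\leq1$.

The image of $\Xi_j$ under evaluation at the $j$'th batch has $\psi_j$-norm at least $1$. The maps $\iota_{x_i}$ for $\psi_j$ are contractions, so they multiply volumes of any dimension by at least their full determinant. The batch has at most $(1/J+o(1))N/r$ points, and $\cE_\mu(\psi_j)\leq0$. By (F5) and the law of large numbers, the squared $\phi$-norm of this image is thus at least
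$$\prod_{m_{j-1}<i\leq m_j}|\det\iota_{x_i}|^2\geq\exp\Big(kN\Big(\frac{\cE_\mu(\psi_j)}J-o(1)\Big)\Big).$$

Evaluation is block triangular with respect to the spaces $V_j$ and the batches. So the norm of the image of $\Xi_1\wedge\cdots\wedge\Xi_{J-1}$ under $e_{P_k}$ is at least the product of the norms of the diagonal blocks. Let $N'=\sum\dim V_j\geq(1-2/J-o(1))N$. Summing the bounds on $\cE_\mu(\psi_j)$, we find that the product of the $N'$ largest eigenvalues of $e_{P_k}^*e_{P_k}$ is at least
$$\exp\big(-kN(S(1)+\eta+o(1))\big).$$
By Lemma~\ref{lem:sub}, the hypothesis of Lemma~\ref{lem:smallest} holds, so the remaining eigenvalues are at least $e^{-C_Tk}$. Hence
$$H_k(P_k)\leq I(\mu)+\eta+2C_T/J+o(1).$$
Since $C_T$ does not depend on $J$, this proves the proposition.
\end{proof}

\subsection{Constructing subsolutions}\label{sec:sub}
Use coordinates $(z,w)\in\bbC^n\times\bbC^d$ in which $p(z,w)=z$, and write $\mu=b\,d\lambda(z)$, where $\lambda$ is Lebesgue measure. We identify $(1,1)$-forms with Hermitian forms, the Euclidean K\"ahler form corresponding to the identity matrix. For $A\geq0$ put
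$$\hat A(z)=\inf_wA(z,w),\qquad h(A)=(\det\hat A)^{1/n}.$$
The function $h$ is an infimum of increasing linear functions of $A$. It is therefore increasing, concave, homogeneous of degree one and upper semi-continuous. For $A>0$ we have $\det A=\det\hat A\cdot\det(A|_{z=0})$. So, at a point where $dd^c\psi>0$, the inequality $\MA(\psi)\geq t\MA_\mu(\psi)$ reads
\begin{equation}\label{eq:h}
h(dd^c\psi)\geq g,\qquad g=(t\tau b)^{1/n}.
\end{equation}
The positive forms satisfying \eqref{eq:h} at a given point make up a convex set. This set is independent of the chart and stable under adding semi-positive forms.

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $\Phi=\cE-t\cE_\mu$ and fix a small $\eta>0$.

\emph{Step 1: a decreasing sequence.} Choose a semi-positive $\psi_0\leq\phi$ with $\Phi(\psi_0)\geq S(t)-\eta$. Given $\psi_j$, choose a semi-positive $\psi_{j+1}\leq\psi_j$ with $\Phi(\psi_{j+1})\geq\Phi(\psi_j)$ which maximizes $\Phi$ among all such metrics up to $2^{-j}$. Then
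\begin{equation}\label{eq:nogain}
\sup_{\psi\leq\psi_j}\Phi(\psi)-\Phi(\psi_j)\to0 .
\end{equation}
Subtracting $\Phi(\psi_j)\geq S(t)-\eta$ from $\cE(\psi_j)-t'\cE_\mu(\psi_j)\leq S(t')$ gives
\begin{equation}\label{eq:slope}
-\cE_\mu(\psi_j)\leq\frac{S(t')-S(t)+\eta}{t'-t}.
\end{equation}
In particular $\cE(\psi_j)=\Phi(\psi_j)+t\cE_\mu(\psi_j)$ is bounded. By (F4), the $\psi_j$ decrease to a psh metric $u$ with vanishing Lelong numbers.

\emph{Step 2: $u$ satisfies \eqref{eq:h} in the viscosity sense.} Let $q$ be smooth near $y_0$, with $u\leq q$ and $u(y_0)=q(y_0)$. As $u$ is psh, $dd^cq\geq0$ at $y_0$. We claim that $h(dd^cq)\geq g$ at $y_0$.

Suppose not. By upper semi-continuity of $h$, we may add a small multiple of $|y-y_0|^2$ to $q$. After gluing with $\phi+1$, we may then assume that $q$ is a global smooth metric with $q>u$ away from $y_0$, and that
$$dd^cq>0,\qquad(1+\kappa)\MA(q)\leq t\MA_\mu(q)$$
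on a ball $B$ around $y_0$, for some $\kappa>0$. By compactness there is $a<0$ such that $\psi_j<q+a$ outside $B$ for all large $j$.

Let $\psi_j'=\cP\min(\psi_j,q+a)$ and apply Lemma~\ref{lem:contact} to $\psi_j$ and $q$. The sets $K_s$ with $s\geq a$ lie in $B$. Also $\psi_j'\leq\cP_x\min(\psi_j,q+a)$ on $Y_x$. Hence
$$t\big(\cE_\mu(\psi_j)-\cE_\mu(\psi'_j)\big)\geq t\int_a^\infty\MA_\mu(q)(K_s)\,ds\geq(1+\kappa)\big(\cE(\psi_j)-\cE(\psi_j')\big),$$
which means that
$$\Phi(\psi_j')-\Phi(\psi_j)\geq\kappa\big(\cE(\psi_j)-\cE(\psi'_j)\big).$$
The metrics $\psi_j'$ decrease, and $\psi_j'\geq\psi_j-C$. Their limit $u'$ satisfies $u'\leq u$ and $u'(y_0)<u(y_0)$. By (F4), the right hand side tends to $\kappa(\cE(u)-\cE(u'))>0$. This contradicts \eqref{eq:nogain}.

\emph{Step 3: smoothing.} Fix a positive metric $\psi^0\leq\phi$ and let $\theta=dd^c\psi^0$. Cover $Y$ by finitely many charts $U_\alpha$ as above, so small that the oscillation of $g$ on $U_\alpha$ is at most $\frac\eta2\inf_{U_\alpha}h(\theta)$. The set
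$$\mathcal K_\alpha=\{A\geq0:\ h(A)\geq\textstyle\inf_{U_\alpha}g\}$$
is closed, convex and stable under adding semi-positive forms. It is thus an intersection of half-spaces $\{\operatorname{tr}(HA)\geq c\}$ with $H>0$. By Step~2, $\operatorname{tr}(H\,dd^cu)\geq c$ holds in the viscosity sense for each of them. For a constant coefficient Laplacian, this implies the same inequality in the sense of distributions \cite[Section 3.2]{Ho}.

Consequently the mollifications $u_{\alpha,\rho}\geq u$, of radius $\rho$ in the chart $U_\alpha$, satisfy $dd^cu_{\alpha,\rho}\in\mathcal K_\alpha$. By concavity and homogeneity of $h$, the form $dd^cu_{\alpha,\rho}+\frac\eta2\theta$ is positive and satisfies \eqref{eq:h}.

Since $u$ has vanishing Lelong numbers, $u_{\alpha,\rho}-u_{\beta,\rho}\to0$ locally uniformly on $U_\alpha\cap U_\beta$ as $\rho\to0$ \cite[Lemma 4]{BK}. Choose open sets $U'_\alpha\Subset U_\alpha$ and smooth functions $-1\leq\chi_\alpha\leq0$, equal to $-1$ near $\partial U_\alpha'$, such that the sets $U'_\alpha\cap\{\chi_\alpha=0\}$ cover $Y$. Choose $\eta'>0$ with $\eta'dd^c\chi_\alpha\geq-\frac\eta2\theta$ for all $\alpha$.

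For small $\rho$, a regularized maximum of the metrics $u_{\alpha,\rho}+\eta'\chi_\alpha$ on $U'_\alpha$ defines a global smooth metric $v$ with $u\leq v\leq\phi+\eta$. The curvature of a regularized maximum dominates a convex combination of the curvatures involved. So $dd^cv+\eta\theta$ is positive and satisfies \eqref{eq:h}. Therefore
$$\psi=\frac{v-\eta+\eta\psi^0}{1+\eta}$$
is a $t(1+\eta)^{-n}$-subsolution, and $\psi\leq\phi$.

Finally, $\psi_j\leq v+\eta$ for large $j$, by compactness. Monotonicity and concavity of $\cE_\mu$ give
$$\cE_\mu(\psi)\geq\frac{\cE_\mu(\psi_j)-2\eta+\eta\cE_\mu(\psi^0)}{1+\eta}\geq\cE_\mu(\psi_j)-C\eta,$$
with $C$ independent of $\eta$. By \eqref{eq:slope}, the lemma follows on taking $\eta$ small.
\end{proof}

\subsection{Counting singular values}\label{sec:local}
Let $\mathcal F(\bbC^n)$ be the Fock space of entire functions with $\int|f|^2e^{-\pi|z|^2}d\lambda<\infty$. Its normalized reproducing kernels $k_z$ satisfy $\|k_z\|=1$ and $|\langle f,k_z\rangle|^2=|f(z)|^2e^{-\pi|z|^2}$. Translations act by unitary operators which permute the $k_z$ up to phases.

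\begin{lemma}\label{lem:fock}
Let $\Gamma\subset\bbC^n$ be a Poisson process of intensity $a\leq1$. Let $\mathcal H\subset\mathcal F(\bbC^n)$ be the space of functions vanishing on $\Gamma$, and put
$$B(z)=\sup\{|\langle f,k_z\rangle|^2:\ f\in\mathcal H,\ \|f\|\leq1\}.$$
Then $\bbE B(0)\leq1-a$.
\end{lemma}
\begin{proof}
The event $\mathcal H=0$ is translation invariant, so it has probability $0$ or $1$. We may assume that $\mathcal H\neq0$ almost surely. Then $B>0$ almost everywhere. Since $B$ is stationary, $B(z)>0$ almost surely for each $z$. This says that $k_z$ is not in the closed span of $\{k_y\}_{y\in\Gamma}$. By Mecke's formula for the Poisson process, almost surely no $k_y$ with $y\in\Gamma$ lies in the closed span of the others.

Give the points of $\Gamma$ independent uniform labels in $[0,1]$. Let $f_y$ be the normalized component of $k_y$ orthogonal to all $k_{y'}$ with smaller label. The $f_y$ form an orthonormal system in $\mathcal H^\perp$, so
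$$1-B(z)\geq\sum_{y\in\Gamma}|\langle f_y,k_z\rangle|^2 .$$
The construction commutes with translations. Hence, if $Q$ is the unit cube, the expected mass which $|\langle f_y,k_z\rangle|^2d\lambda(z)$ sends into $Q$ equals the expected mass sent out of it:
$$\bbE\int_Q\sum_{y\in\Gamma}|\langle f_y,k_z\rangle|^2d\lambda(z)=\bbE\sum_{y\in\Gamma\cap Q}\int_{\bbC^n}|\langle f_y,k_z\rangle|^2d\lambda(z)=a .$$
The lemma follows by stationarity of $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
All norms refer to $\psi$, and $dV$ is the volume form on $Y$. Let $\nu_k$ be the number of singular values below $1$. Since $e_{P_k}$ has rank at most $tN$, we have $\nu_k\geq(1-t)N$. It therefore suffices to prove that $\limsup\bbE\nu_k/N\leq1-t$. Put
$$\beta_k(y)=\sup\{|s(y)|^2_\psi:\ \|s\|^2+k^{-1/2}\|e_{P_k}s\|^2\leq1\}.$$
Then $\beta_k\leq Ck^{n+d}$, and diagonalizing $e_{P_k}^*e_{P_k}$ gives
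\begin{equation}\label{eq:trace}
\int_Y\beta_k\,dV=\operatorname{tr}\big(1+k^{-1/2}e_{P_k}^*e_{P_k}\big)^{-1}\geq\frac{\nu_k}{1+k^{-1/2}}.
\end{equation}

Fix $y\in Y$. Choose coordinates $(z,w)$ centred at $y$ with $p(z,w)=z$, and a frame of $L$, such that $\psi=\pi(|z|^2+|w|^2)$ up to terms of order three. This can be arranged by a block triangular linear change of coordinates. At $y$ we then have $(dd^c\psi)^{n+d}/(n+d)!=d\lambda$, and we write $dV=c\,d\lambda$.

The points of $P_k$, magnified by $\sqrt k$, converge in law to a Poisson process $\Gamma\subset\bbC^n$ of intensity $a(y)=t\tau b(0)$. Note that $a(y)$ is the ratio of $t\MA_\mu(\psi)$ to $\MA(\psi)$ at $y$, so $a(y)\leq1$. By Skorokhod's theorem we may assume that the convergence is almost sure.

Let $s_k$ be extremal for $\beta_k(y)$ and put
$$f_k(z,w)=c^{1/2}k^{-(n+d)/2}s_k\big(z/\sqrt k,\,w/\sqrt k\big).$$
Since $\|s_k\|\leq1$, every subsequence has a further subsequence converging locally uniformly to some $f\in\mathcal F(\bbC^{n+d})$ with $\|f\|\leq1$. Since $\|e_{P_k}s_k\|^2\leq k^{1/2}$, the integral of $|f_k|^2$ over a bounded part of a magnified fibre over $P_k$ is $O(k^{1/2-n})$. Thus $f$ vanishes on $\Gamma\times\bbC^d$.

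By the mean value inequality in $w$, the function $f(\cdot,0)\in\mathcal H$ has norm at most $1$. So $|f(0)|^2\leq B(0)$, and
$$\limsup_{k\to\infty}c\,k^{-(n+d)}\beta_k(y)\leq B(0).$$
Now apply Lemma~\ref{lem:fock}, and Fatou's lemma both for the expectation and on $Y$. As $N\sim k^{n+d}L^{n+d}/(n+d)!$, we get
$$\limsup_{k\to\infty}\frac1N\,\bbE\int_Y\beta_k\,dV\leq\int_Y(1-a)\MA(\psi)=1-t .$$
Together with \eqref{eq:trace}, this proves the lemma.
\end{proof}

\section{The stability condition}\label{sec:stab}
Put $m=n+d$. We use the following special case of the numerical criterion of Fang and Ma \cite{FM}. Let $\theta$ be a K\"ahler form on a connected compact manifold $Y$ of dimension $m>n$. Let $\Lambda$ be a smooth closed $(n,n)$-form such that $\Lambda-\epsilon\theta^n$ is positive for some $\epsilon>0$. Assume that
\begin{equation}\label{eq:FM}
\int_W\frac{\theta^w}{w!}>\int_W\Lambda\wedge\frac{\theta^{w-n}}{(w-n)!}
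\end{equation}
for all irreducible $W\subset Y$ of dimension $w\geq n$, including $W=Y$. Then there is a K\"ahler form $\omega\in[\theta]$ with
$$\frac{\omega^m}{m!}=\Lambda\wedge\frac{\omega^d}{d!}+c\,\theta^m,$$
where the constant $c>0$ is determined by integration.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Assume the third bullet. Let $\mu$ be any volume form of mass one and let $t<1$. Take a K\"ahler form $\theta\in c_1(L)$ and put $\Lambda=t\tau p^*\mu+\epsilon\theta^n$. The term $p^*\mu$ contributes to \eqref{eq:FM} only if $p(W)=X$. So the right hand side of \eqref{eq:FM} is at most $t+\epsilon\,m!$ times the left hand side. For small $\epsilon$ the theorem of Fang and Ma applies, and a potential of $\omega$ is a $t$-subsolution. This proves the second bullet for every $\mu$.

If the second bullet holds for one $\mu$, then Lemma~\ref{lem:smallest}, with $T\to1$ slowly, gives the first.

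Assume the first bullet. Let $W$ be as in the third, of dimension $w$ and codimension $c\geq1$, with ideal sheaf $\mathcal J$. Let $G$ be the exceptional divisor of the blow-up of $\mathcal J$. For small rational $\eta>0$ the class $L-\eta G$ is ample. We have $L^{m-i}\cdot G^i=0$ for $0<i<c$ and $L^w\cdot(-G)^c=-L^w\cdot W$. So, for $k$ with $\eta k$ integral, asymptotic Riemann--Roch shows that $H^0(Y,kL\otimes\mathcal J^{\eta k})$ has codimension
$$a_k=k^m\Big(\frac{\eta^c}{c!}\,\frac{L^w\cdot W}{w!}+O(\eta^{c+1})+o(1)\Big)$$
in $H^0(Y,kL)$. For very general $x$, the scheme $W\cap Y_x$ is reduced of pure codimension $c$ in $Y_x$. The sections vanishing on the $\eta k$'th power of its ideal then have codimension
$$b_k=k^d\Big(\frac{\eta^c}{c!}\,\frac{L^{w-n}\cdot W\cdot Y_x}{(w-n)!}+O(\eta^{c+1})+o(1)\Big)$$
in $E_{k,x}$.

Injectivity of $e_{P_k}$ is an open condition, so we may take the points of $P_k$ very general. Restricting $e_{P_k}$ to $H^0(Y,kL\otimes\mathcal J^{\eta k})$ gives
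$$N-a_k\leq M_k(r-b_k).$$
Since $M_kr=N+o(k^m)$ and $M_k\sim\tau k^n$, we get $a_k\geq\tau k^nb_k-o(k^m)$. Letting $k\to\infty$ and then $\eta\to0$ gives $\tau(W)\geq\tau$.
\end{proof}

\end{document}
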